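\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\title{A sharp support transition for maximum diversity\\ on odd-dimensional balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leinster and Roff conjectured that the measure of maximum diversity on a Euclidean ball lives on finitely many spheres. In every odd dimension $N\ge5$ we prove that this is true if and only if the radius is smaller than a single critical value. Below that value the number of spheres increases by one at each of an infinite sequence of thresholds. At every larger radius the support contains a solid central ball, and the layer around it narrows strictly as the radius grows. The critical radius is of order $N^2$. In all dimensions $N\ge4$, even or odd, the layer has width $O(N^2)$, uniformly in the radius.
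\end{abstract}

\section{Introduction}

For the similarity kernel $e^{-|x-y|}$, the maximum diversity of the ball $\overline B_R\subset\R^N$ is $1/\gamma$, where
\[
\gamma=\min\Bigl\{\iint e^{-|x-y|}\,d\mu(x)\,d\mu(y):\ \mu\text{ a probability measure on }\overline B_R\Bigr\}.
\]
The minimizer $\mu_R$ is unique, hence rotation invariant. Its potential is at least $\gamma$ on the ball and equals $\gamma$ on the support \cite{LR}. Points of equality are called contact points. Leinster and Roff conjectured that $\supp\mu_R$ consists of finitely many spheres \cite[\S10]{LR}.

Dajani \cite{Daj} found $\mu_R$ for $N=2,3$. There the support is the boundary sphere up to one threshold, and it contains a central ball at all larger radii. For $N=4,5$ the computations in \cite[Appendix~B]{Daj} show a different transition, in which spheres are born at the center at radii that seem to accumulate. They leave undecided what happens beyond the accumulation point. We prove this picture and complete it in every odd dimension. Let $\sigma_r$ denote the uniform probability measure on $\partial B_r$.

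\begin{theorem}\label{thm:main}
Let $N\ge5$ be odd. There are radii $0=R_{N,0}<R_{N,1}<R_{N,2}<\cdots$, with a finite limit $R_N^*$, such that the following hold.
\begin{enumerate}
\item[(i)] If $R_{N,k-1}<R\le R_{N,k}$, then $\supp\mu_R$ consists of exactly $k$ spheres. In this range the center is a contact point if and only if $R=R_{N,k}$.
\item[(ii)] If $R\ge R_N^*$, there are radii $R=r_1>r_2>\cdots$ with limit $a=a(R)$, and masses $m_i>0$, such that
\[
\mu_R=\frac{\gamma}{N!\,|B_1|}\mathbf 1_{B_a}\,dx+\sum_{i=1}^\infty m_i\sigma_{r_i}.
\]
\item[(iii)] One has $a(R_N^*)=0$. On $[R_N^*,\infty)$ the width $R-a(R)$ is continuous and strictly decreasing, and each $r_i$ is nondecreasing. In particular $a(R)>R-R_N^*$ for every $R>R_N^*$.
\end{enumerate}
\end{theorem}

So in these dimensions the conjecture holds exactly when $R<R_N^*$. For $N=5$ the numerical values in \cite{Daj} are $5.483$, $6.803$ and $7.216$ for the first three thresholds, and $7.412$ for their limit. Our second result gives the scale of the transition. Its first part covers even dimensions as well.

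\begin{theorem}\label{thm:scale}
There is an absolute constant $C$ such that, for every $N\ge4$ and $R>CN^2$, the support of $\mu_R$ consists of a closed ball of radius at least $R-CN^2$ and infinitely many spheres accumulating at its boundary. As $N\to\infty$ through odd values,
\[
\Bigl(\frac1{4\pi}-o(1)\Bigr)N^2\le R_N^*\le CN^2 .
\]
\end{theorem}

We do not prove that the transition is sharp in even dimensions. Section~\ref{sec:disc} explains the obstruction.

The main difficulty is to compare two radii. By Meckes's capacity formula \cite{Mec}, the potential solves an obstacle problem for $(1-\Delta)^{(N+1)/2}$, to which the usual comparison principle does not apply. We compare zeros of derivatives instead of values. A zero count shows that the successive generalized derivatives of the potential have interlacing zeros (Section~\ref{sec:support}). For odd $N$ we then factor the radial operator into first-order operators whose weights are all log-concave (Proposition~\ref{prop:factor}). With these weights, the array of zeros for one radius cannot be translated outward so as to touch the array for another radius from above (Lemma~\ref{lem:compare}). This gives Theorem~\ref{thm:main}. Comparison with a periodic array gives the lower bound in Theorem~\ref{thm:scale}, and the upper bound comes from an energy estimate (Section~\ref{sec:width}).

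Several tools have earlier sources. The zero count is of the Budan--Fourier type used for splines \cite{KM,Mel}. Translating until first contact is the idea of the sliding method \cite{BN}. Bernis used weighted energies to prove compactness of supports for equations of high order \cite{Ber}. Robbins found infinitely many contacts accumulating at a boundary arc in a control problem with a third-order state constraint \cite{Rob}.

\section{Kernel identities}\label{sec:kernel}

Let $N\ge4$ and put
\[
s=\tfrac{N+1}2,\qquad n=\lceil s\rceil\ge3,\qquad A=1-\Delta,\qquad K=e^{-|x|},\qquad L=K/|x|.
\]
Then $\widehat K=c_N(1+|\xi|^2)^{-s}$ with $c_N=N!\,|B_1|$, and $AK=(N-1)L$. We identify radial functions with their profiles. Constants $C$ are absolute, and constants $C_N$ depend only on $N$. Set
\[
\nu=c_N\mu_R/\gamma,\qquad u=A^{-s}\nu,\qquad w=u-1 .
\]
Thus $w\ge0$ on $\overline B_R$ and $w=0$ on $\supp\nu$.

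We take the following facts from \cite[Lemmas~3.6 and~3.7]{Daj}, where they are proved for all $N\ge2$. The measure $\nu$ has no atoms and charges $\partial B_R$. The function $w$ is $C^1$, with $w'(R)<0$. The potential $Au=(N-1)c_N^{-1}L*\nu$ satisfies
\begin{equation}\label{eq:contact}
Au\le1\quad\text{at every zero of $w$ in }B_R .
\end{equation}
Since $K$ decreases, $w<0$ outside $\overline B_R$. Since $L*\sigma_R$ is bounded, \eqref{eq:contact} gives $\|u\|_{H^{s+1}}^2=\int Au\,d\nu<\infty$. Hence $u\in H^n\cap C^{1,1/2}$.

Let $Q(f,g)=\sum_j\binom nj\int\nabla^jf\cdot\nabla^jg$ be the local bilinear form of $A^n$. For even $N$ we have $A^nu=A^{1/2}\nu$. As $\tau\downarrow0$, the multiplier of
\[
\mathcal B_\tau=\frac1{2\sqrt\pi}\int_\tau^\infty(1-e^{-tA})\,t^{-3/2}\,dt
\]
increases to that of $A^{1/2}$. Moreover $\mathcal B_\tau f=(\pi\tau)^{-1/2}f-\Lambda_\tau*f$, where the positive kernels $\Lambda_\tau$ increase to a kernel $\Lambda$ that is smooth away from the origin. By Plancherel's theorem,
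\begin{equation}\label{eq:form}
Q(u,f)=-\lim_{\tau\downarrow0}\int f\,(\Lambda_\tau*\nu)\,dx
\qquad(f\in H^n,\ f=0\text{ on }\supp\nu).
\end{equation}
For odd $N$ we have $A^nu=\nu$, and \eqref{eq:form} holds with $\Lambda_\tau=\Lambda=0$.

Put $\omega=1+\Lambda*\nu\in[1,\infty]$, with the convention $\infty\cdot0=0$. If $f$ in \eqref{eq:form} has compact support, and either $f\ge0$ or $\omega f\in L^1$, then
\begin{equation}\label{eq:key}
Q(w,f)=-\int\omega f\,dx .
\end{equation}
In particular $A^nw=-\omega<0$ off the support, where $w$ is smooth.

Let $a=a(R)\in[0,R)$ be the largest radius such that $w=0$ on the open ball $B_a$. By the last equation, $B_a\subset\supp\nu$.

\begin{lemma}\label{lem:isolated}
The zeros of $w$ in $(a,R]$ are isolated.
\end{lemma}

\begin{proof}
The zero at $R$ is simple. Suppose zeros accumulate at $t\in(0,R)$. The profile is $C^{n-1}$ near $t$, and by Rolle's theorem its derivatives of order less than $n$ vanish at $t$. So $f=w\mathbf 1_{B_t}\ge0$ belongs to $H^n$. By \eqref{eq:key}, $Q(f,f)=Q(w,f)\le0$. Thus $f=0$ and $t\le a$.
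\end{proof}

We call the support radii in $(a,R]$ \emph{knots}. We list them as $R=r_1>r_2>\cdots$ and denote their number by $k(R)\le\infty$. Each knot carries positive mass. We shall use
\begin{equation}\label{eq:h}
h:=A^{n-1}w=G*\nu-1,
\end{equation}
where $G$ is the positive, radially decreasing kernel of $A^{-1}$ for odd $N$ and of $A^{-1/2}$ for even $N$. Since $h$ is locally integrable, the profile of $w$ is $C^{2n-3}$ on $(0,\infty)$. At a knot, $h$ has a corner if $N$ is odd and tends logarithmically to $+\infty$ if $N$ is even.

\section{Support on balls}\label{sec:support}

\subsection{Zero counts}

A \emph{factorization} is a list of smooth positive weights $p_0,\dots,p_{2n}$ on $(0,\infty)$ such that, for radial $f$, the functions
\[
f_0=f/p_0,\qquad f_j=f_{j-1}'/p_j\quad(1\le j\le 2n)
\]
satisfy $f_{2n}=(-1)^nA^nf$. Put $e_j=1$ if $w_j(r)\to0$ as $r\to\infty$, and $e_j=0$ otherwise. We only consider factorizations with $e_0+\dots+e_{2n-1}\ge n$. The \emph{standard} one is built from the solution $\phi(r)=\int e^{r\theta_1}\,d\sigma_1(\theta)$ of $A\phi=0$. It is given by
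\[
f_{2j}=(-1)^jA^jf/\phi,\qquad f_{2j+1}=r^{N-1}\phi^2f_{2j}'\qquad(0\le j<n).
\]

Since $w_{2n}\ne0$ off the support, each $w_j$ has finitely many zeros in every knot-free subinterval of $(a,\infty)$. We count the knots among the zeros of $w_{2n-1}$. Call $t\in(a,R)$ \emph{generic} if it is not a zero of any $w_j$. For such $t$ let $\epsilon_j(t)$ be $1$ if $w_{j-1}(t)w_j(t)<0$ and $0$ otherwise, and put $\iota(t)=\sum_{j=1}^{2n}\epsilon_j(t)$. The signs of $w_0$ and $w_{2n}$ give
\begin{equation}\label{eq:parity}
\iota(t)\equiv n-1\pmod 2 .
\end{equation}

\begin{lemma}\label{lem:count}
One has $\iota(t)\ge n-1$. If equality holds for generic $t$ arbitrarily close to $a$, then the following hold on $(a,\infty)$.
\begin{enumerate}
\item[(a)] Every zero of $w$ is a knot.
\item[(b)] For $1\le j\le2n-1$, every zero of $w_j$, other than a knot when $j=1$, is a point where $|w_{j-1}|$ has a positive local maximum. Each nodal interval of $w_{j-1}$ contains at most one such point. The unbounded one contains none unless $e_{j-1}=1$.
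\item[(c)] Strictly between consecutive knots, $w_{2n-1}$ has exactly one zero. Also $\sum_{j<2n}e_j=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the number of knots above $t$, and let $c\ge\ell-1$ be the number of zeros of $w$ in $(t,R)$. Put $Z_0=2c+1$. For $j\ge1$ let $Z_j$ be the number of distinct zeros of $w_j$ in $(t,\infty)$.

The function $|w_{j-1}|$ has a positive maximum between any two consecutive zeros. The point $t$ can serve as a left endpoint in this statement if $\epsilon_j=0$, and $\infty$ can serve as a right endpoint if $e_{j-1}=1$. Each such maximum is a zero of $w_j$. For even $N$ this uses that $w_{2n-3}$ is strictly monotone near each knot, and we allow $|w_{2n-2}|$ the value $\infty$. For $j=1$ the $c$ interior zeros of $w$ are further zeros of $w_1$. Therefore
\begin{equation}\label{eq:rolle}
Z_j\ge Z_{j-1}-\epsilon_j+e_{j-1}\qquad(1\le j\le 2n-1).
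\end{equation}

The function $w_{2n-1}$ is strictly monotone on each of the $\ell+1$ intervals into which the knots cut $(t,\infty)$. It can vanish on the first only if $\epsilon_{2n}=1$, and on the last only if $e_{2n-1}=0$. So $Z_{2n-1}\le2\ell+\epsilon_{2n}-e_{2n-1}$. Adding these inequalities gives
\[
\iota(t)\ge\sum_{j<2n}e_j-1+2(c-\ell+1)\ge n-1 .
\]
If equality holds, it holds in every step. The zeros found above are then the only ones, and (a)--(c) follow.
\end{proof}

The opposite inequality must be proved without assuming that the knots are finite in number.

\begin{lemma}\label{lem:inner}
If $w(0)=0$, then $\iota(t)=n-1$ for every generic $t$.
\end{lemma}

\begin{proof}
Choose $t'>t$ with $w>0$ on $[t,t']$, and let $\Omega=B_{t'}$. Put $q=\omega/w$ where $w>0$ and $q=\infty$ where $w=0$. On the radial functions in $w+H^n_0(\Omega)$ consider
\[
\mathcal E(f)=Q_\Omega(f,f)+\int_\Omega qf^2,
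\]
where $Q_\Omega$ is the form $Q$ with integration over $\Omega$. Applying \eqref{eq:key} to $w$ times a cutoff shows that $\mathcal E(w)<\infty$.

Suppose $\mathcal E(w+g)<\infty$. Then $\int qg^2<\infty$. Since $q\ge1/w$ and $w$ is Lipschitz, the continuous radial function $g$ vanishes on $\supp\nu$. By Cauchy--Schwarz, $\omega g\in L^1$. So \eqref{eq:key} gives $\mathcal E(w+g)=\mathcal E(w)+\mathcal E(g)$, and $w$ is the unique minimizer.

For small $\eta>0$ replace $q$ by the continuous function $q_\eta=\min(q,1/\eta)$, and impose the constraint $f=0$ on $B_\eta$. Let $f^\eta$ be the resulting minimizer. Take a smooth radial $\chi$ with values in $[0,1]$ that vanishes on $B_1$ and equals one outside $B_2$. Since $w=O(r^{3/2})$ and $n\le N/2+1$, interpolation gives
\[
\|w-\chi(\cdot/\eta)w\|_{H^n}\le C_N\bigl(\|\nabla^nw\|_{L^2(B_{2\eta})}+\eta^{-n}\|w\|_{L^2(B_{2\eta})}\bigr)\longrightarrow0 .
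\]
The minimal energies therefore have upper limit at most $\mathcal E(w)$. By lower semicontinuity and monotone convergence, $f^\eta\to w$ weakly in $H^n(\Omega)$. Near $t$, for small $\eta$, these functions all solve the same linear ordinary differential equation. So the convergence holds there in $C^{2n}$.

Fix $\eta$ so small that $f=f^\eta$ has the same signs $\epsilon_j(t)$ as $w$. On $[\eta,t']$ it is a nontrivial solution of $A^nf=-q_\eta f$. Hence $f_0$ and $f_{2n}$ have the same finite set of zeros, and every $f_j$ has finitely many. Let $Y_j$ count the zeros of $f_j$ in $(\eta,t)$. Since $f_0,\dots,f_{n-1}$ vanish at $\eta$, Rolle's theorem gives
\[
Y_j\ge Y_{j-1}-1+\epsilon_j(t)+\mathbf 1_{\{j\le n\}} .
\]
Summing and using $Y_{2n}=Y_0$ yields $\iota(t)\le n$. Now apply \eqref{eq:parity} and Lemma~\ref{lem:count}.
\end{proof}

\subsection{Support classification}

\begin{proposition}\label{prop:support}
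Every zero of $w$ in $(a,R)$ is a knot, and $w''>0$ there. If $a>0$, then $k(R)=\infty$. If $k(R)<\infty$ and $w(0)=0$, then $w''(0)>0$. For odd $N$ the restriction of $\nu$ to $\overline B_a$ is Lebesgue measure.
\end{proposition}

\begin{proof}
Use the standard factorization. Suppose first that $a=0$ and $k(R)<\infty$. By Lemma~\ref{lem:isolated} this includes the case $w(0)>0$. Then $w$ is smooth near the origin and $w_{2j+1}(0)=0$. So $\epsilon_2=\epsilon_4=\dots=\epsilon_{2n}=0$ for small $t$, whence $\iota=n-1$. If $w(0)=w''(0)=0$, we would also have $\epsilon_1=\epsilon_3=0$ and $\iota\le n-2$, which is impossible.

Together with Lemma~\ref{lem:inner}, this shows that the equality case of Lemma~\ref{lem:count} always applies. Part (a), and part (b) with $j=2$, give the first assertion.

Suppose $a>0$ and $k(R)<\infty$. The functions $w_0,\dots,w_{2n-3}$ vanish at $a$. So just above $a$ we have $\epsilon_1=\dots=\epsilon_{2n-2}=0$. As $\iota\ge2$, it follows that $\epsilon_{2n-1}=1$ and $n=3$. Then $w_4=h/\phi$ is positive and decreasing just above $a$, and $\liminf_{r\downarrow a}h(r)>0$.

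On the other hand $h=0$ almost everywhere in $B_a$, so $h(a)\le0$ by Fatou's lemma in \eqref{eq:h}. The contribution of $\overline B_a$ to $G*\nu$ decreases for $r\ge a$, and the rest is continuous at $a$. Thus $\limsup_{r\downarrow a}h(r)\le0$, a contradiction.

For odd $N$ we have $\nu=A^nu=1$ in $B_a$. A positive mass on $\partial B_a$ would give $h(a)=0$ and $h'(a+)<0$. But by \eqref{eq:rolle} the zeros of $h$ accumulate at $a$ from above.
\end{proof}

\subsection{Birth of spheres}

By uniqueness and compactness, $\mu_R$ depends weakly continuously on $R$. Hence $w$ depends continuously on $R$ in the uniform norm. The dependence is also continuous in $C^2$ on compact subsets of $(0,\infty)$, because $|D^2K|\le C/|x|$ is uniformly integrable over the spheres concerned.

\begin{lemma}\label{lem:birth}
The function $k$ is lower semicontinuous. If $k(R)<\infty$, then $k(R')\le k(R)+1$ for $R'$ near $R$. If also $w(0)>0$, then $k(R')=k(R)$ for $R'$ near $R$. For $R\le(N-1)/2$ one has $k(R)=1$ and $w(0)>0$.
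\end{lemma}

\begin{proof}
An atomless weak limit of radial measures carried by $\ell$ spheres is carried by at most $\ell$ spheres. This gives semicontinuity. For $R\le(N-1)/2$ the potential $K*\sigma_R$ is strictly superharmonic in $B_R$. It therefore exceeds its boundary value inside, which proves $\mu_R=\sigma_R$ and the last assertion.

Let $k(R)<\infty$, and mark the objects belonging to $R'$ with a tilde. The interior knots are nondegenerate minima and $w'(R)<0$. So for $R'$ near $R$, the function $\tilde w$ has at most one zero near each knot. Its remaining zeros tend to the origin as $R'\to R$, and there are none if $w(0)>0$.

Assume $w(0)=0$. Suppose the part of $\tilde\nu$ near the origin has mass $m>0$ and outer radius $t$. The potential of the rest of $\tilde\nu$ converges to $u$ in $C^4$ near the origin, and $u''(0)>0$. Since $\tilde w'(t)=0$ and $|\nabla K|\le1$, the ratio $m/t$ is bounded below. Now
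\[
\Delta^2K=(N-1)(N-3)|x|^{-3}+O(|x|^{-1}),
\]
so $\Delta^2\tilde w>0$ in $B_{2t}$ for $R'$ close to $R$. Thus $\Delta\tilde w$ is strictly increasing on $(0,2t)$, and its integral over $B_r$ vanishes for at most one $r\in(0,t]$. That integral vanishes at every contact radius. So $t$ is the only additional knot.
\end{proof}

\section{Width of the outer layer}\label{sec:width}

Here $N\ge4$ is still arbitrary. Put $E=\|u\|_{H^n}^2-\nu(\R^N)\ge0$, which is zero for odd $N$.

\begin{lemma}\label{lem:bounds}
One has $|w|\le5^N$. The quantity $E$ is locally bounded in $R$, and $E\le C^N|\partial B_R|$ for $R\ge N$.
\end{lemma}

\begin{proof}
The first bound is Ugaheri's argument \cite{Uga}. Cover $\R^N$ by $5^N$ closed cones with vertex $x$ and angular diameter at most $\pi/3$. Let $x'$ be a support point nearest to $x$ in one of them. Then $|x'-y|\le|x-y|$ for all support points $y$ in that cone. So the cone contributes at most $u(x')=1$ to $u(x)$.

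By \eqref{eq:contact}, $E\le\int(Au-1)\,d\nu\le\nu(\partial B_R)\,Au(R)$. Let $K_R$ and $L_R$ be the values of $K*\sigma_R$ and $L*\sigma_R$ on $\partial B_R$. From $u(R)=1$ we get $\nu(\partial B_R)\le c_N/K_R$.

Let $|x|=R$ and $|\theta|=1$. If $t\le R-1$, then $L\le K$ at $x-t\theta$. If $R-1<t\le R$, then $|x-t\theta|$ is at least half of $|x-R\theta|$ and differs from it by at most one. Averaging over $\theta$ and integrating in $t$ gives $Au(R)\le N(1+2e^2L_R/K_R)$. Finally,
\[
|\partial B_R|\,K_R=|S^{N-2}|\int_0^{2R}e^{-y}y^{N-2}\Bigl(1-\frac{y^2}{4R^2}\Bigr)^{(N-3)/2}dy,
\]
and $L_R$ has the same formula with $y^{N-3}$. For $R\ge N$ both are within a factor $C^N$ of $c_N/|\partial B_R|$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\lambda\ge1/5$, $16nN/\lambda\le t\le R$ and $0<d\le t/2$. If $w\le\lambda^{-2n}$ on $B_t$, then
\[
w^2\le\Theta\,\lambda^Ne^{-\lambda d/(8n)}\quad\text{on }B_{t-d},
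\]
with $\Theta=C_N(|\partial B_R|+E)$. If $R\ge N$ and $a\ge R/2$, one may take $\Theta=C^N$.
\end{lemma}

\begin{proof}
Put $\beta=\lambda/(4n)$, $\zeta(r)=1/\phi(\beta r)$ and $g=\zeta w$. The Bessel recurrence gives $\phi'/\phi=I_{N/2}/I_{N/2-1}\ge r/(N+r)$. Hence
\begin{equation}\label{eq:zeta}
\zeta(t)\le e^{-\beta d/2}\zeta(t-d),\qquad \int_{|x|>t}\zeta\le4\beta^{-1}\zeta(t)|\partial B_t| .
\end{equation}
We have $g\ge\zeta(R)w$ everywhere. For even $N$, $-\int w\,(\Lambda_\tau*\nu)=\int\mathcal B_\tau w\,d\nu\to E$. So for both parities \eqref{eq:form} yields
\begin{equation}\label{eq:upper}
Q(w,g)+\lambda^{2n}\int wg\le\int\zeta\,(\lambda^{2n}w^2-w)+\zeta(t)E .
\end{equation}
The integrand on the right is nonpositive in $B_t$.

Write $w=\int e^{\beta\theta\cdot x}g\,d\sigma_1(\theta)$, and put $g_\theta=e^{\beta\theta\cdot x/2}g$. The functions $g_\theta$ decay exponentially and lie in $H^n$. The left side of \eqref{eq:upper} equals
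\[
(2\pi)^{-N}\iint(\operatorname{Re}S^n+\lambda^{2n})|\widehat{g_\theta}|^2\,d\xi\,d\sigma_1(\theta),
\qquad S=1+|\xi|^2-\tfrac14\beta^2-i\beta\theta\cdot\xi .
\]
If $1+|\xi|^2\le\lambda^2/4$, then $|S|\le\lambda^2/2$. Otherwise $\operatorname{Re}S\ge(1+|\xi|^2)/2$ and $|\arg S|\le1/n$. In both cases $\operatorname{Re}S^n+\lambda^{2n}\ge C^{-N}(\lambda^2+|\xi|^2)^n$. With Lemma~\ref{lem:bounds} and \eqref{eq:zeta} we obtain
\[
M:=(2\pi)^{-N}\iint\Bigl(1+\frac{|\xi|^2}{\lambda^2}\Bigr)^n|\widehat{g_\theta}|^2\,d\xi\,d\sigma_1(\theta)\le C^N\zeta(t)(|\partial B_R|+E).
\]

Now $\zeta w^2=\int g_\theta^2\,d\sigma_1(\theta)$, so Sobolev's inequality gives $\zeta w^2\le C_N\lambda^NM$. With \eqref{eq:zeta} this proves the first claim. The same identity gives $\int|\nabla(\zeta w^2)|\le\lambda M$. By radiality, $\zeta(r)w(r)^2\le\lambda M/|\partial B_r|$. This proves the second claim, for which only $r\ge R/2$ matters.
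\end{proof}

\begin{proposition}\label{prop:width}
The function $a(R)$ is continuous, and $R-a(R)\le CN^2$ for all $R$.
\end{proposition}

\begin{proof}
Fix $D>0$ and an integer $J\ge0$. We iterate Lemma~\ref{lem:decay} with $\lambda_j=4^j/5$ and $d_j=2^{-j}D$ for $j\ge J$. The required inequalities $\Theta\lambda_j^Ne^{-\lambda_jd_j/(8n)}\le\lambda_{j+1}^{-4n}$ all hold if
\begin{equation}\label{eq:D}
2^JD\ge CN\bigl(N(J+1)+\log^+\Theta\bigr).
\end{equation}
Under \eqref{eq:D}, and for $\max(2^{2-J}D,\,32nN/\lambda_J)\le t\le R$, we conclude that
\begin{equation}\label{eq:iterate}
w\le\lambda_J^{-2n}\text{ on }B_t\quad\Longrightarrow\quad a\ge t-2^{1-J}D .
\end{equation}

Upper semicontinuity of $a$ follows from the continuous dependence of $w$ on $R$. If $a(R)>0$, take $t=a(R)$, $D=1$ and $J$ large. Then \eqref{eq:iterate} applies to all radii close enough to $R$, and gives lower semicontinuity.

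For $J=0$ and $t=R$, the hypothesis in \eqref{eq:iterate} holds by Lemma~\ref{lem:bounds}. The first value of $\Theta$ gives $R-a\le C_N\log R$ for large $R$, so $a/R\to1$. The second value allows $D=C_1N^2$, with $C_1$ a large absolute constant. For $R\ge8D$ it shows that $a\ge R/2$ implies $a\ge R-2D\ge3R/4$. The continuous function $a/R$ thus omits $[1/2,3/4)$ on $[8D,\infty)$. Since it tends to one, $a\ge R-2D$ on that whole interval. For $R<8D$ the bound is trivial.
\end{proof}

Propositions~\ref{prop:support} and~\ref{prop:width} prove the first assertion of Theorem~\ref{thm:scale}.

\section{Equilibrium on odd-dimensional balls}\label{sec:odd}

From now on $N=2n-1\ge5$, so that $\omega=1$.

\subsection{Log-concave factorization}

Multiplication by $r^{n-1}$ turns the radial part of $A$ into
\[
H=-\partial_r^2+1+(n-1)(n-2)r^{-2}.
\]
Let $\psi>0$ be a decaying solution of $H\psi=0$. It is $e^{-r}$ times a polynomial in $1/r$ of degree $n-2$ with positive coefficients. Define rational functions by
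\[
\rho_0=0,\qquad g_1=-\psi'/\psi,\qquad \rho_j=\rho_{j-1}+(rg_j)',\qquad g_{j+1}=g_j-\rho_j'/\rho_j ,
\]
and put $T_j=r+\rho_j$ and $b_j=2rg_j+2j-1$. For example, $\rho_j=j-j(r+j)^{-2}$ when $N=5$. This is a chain of Darboux transformations of the kind associated with the third Painlev\'e equation \cite{Oka}. We verify directly the identities we need.

\begin{lemma}\label{lem:darboux}
For $j\ge1$ the functions $g_j,\rho_j$ are smooth on $(0,\infty)$, and $\rho_j>0$. At infinity, $g_j=1+\frac12(n-1)(n-2)r^{-2}+O(r^{-3})$ and $\rho_j=j+O(r^{-2})$. Moreover
\begin{gather}
\rho_{j-1}'=2(j-1)-2g_j\rho_{j-1},\qquad \rho_j'=2g_j\rho_j-2j,\label{eq:rho}\\
b_j^2=(N-2)^2+4T_jT_{j-1}.\label{eq:integral}
\end{gather}
At the origin, $g_j=(n-1-j)/r+O(1)$ for $j\le n-1$, and $g_n$ is regular. For $j\le n-2$ the function $\rho_j$ has a simple zero there, while $0<\rho_{n-1}(0)<\infty$.
\end{lemma}

\begin{proof}
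The two equations \eqref{eq:rho} can be written as
\begin{equation}\label{eq:T}
T_{j-1}'=b_j-2g_jT_{j-1},\qquad T_j'=2g_jT_j-b_j .
\end{equation}
For $j=1$ the first is trivial. Equation \eqref{eq:integral} and the expansion of $g_1$ follow from the Riccati equation $g_1^2-g_1'=1+(n-1)(n-2)r^{-2}$.

Assume these three statements for $j$. Differentiating \eqref{eq:integral} and using $b_j'=2(T_j-T_{j-1})$ gives the second equation in \eqref{eq:T}. Since $\rho_j=j+O(r^{-2})$ is bounded, that equation implies
\begin{equation}\label{eq:rep}
\rho_j(r)=2j\int_0^\infty\exp\Bigl(-2\int_r^{r+x}g_j\Bigr)dx>0 .
\end{equation}
So $g_{j+1}$ is smooth and has the stated expansion. Also $g_j+g_{j+1}=2j/\rho_j$, which gives the first equation of \eqref{eq:rho} for $j+1$. Finally $b_{j+1}+b_j=4jT_j/\rho_j$ and $b_{j+1}-b_j=2\rho_j(r/\rho_j)'$, while $T_{j+1}-T_{j-1}=2j(r/\rho_j)'$. Hence \eqref{eq:integral} holds for $j+1$.

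At the origin $g_1$ has residue $n-2$. If $g_j$ has a simple pole with residue $c\ge1$, then $\rho_j$ is regular, and \eqref{eq:rho} forces $\rho_j(0)=0$ and $(2c-1)\rho_j'(0)=2j$. So $g_{j+1}$ has residue $c-1$. Thus $g_{n-1}$ is regular, $\rho_{n-1}(0)>0$ by \eqref{eq:rep}, and $g_n$ is regular.
\end{proof}

\begin{lemma}\label{lem:concave}
For $1\le j\le n$, the function $g_j$ is strictly decreasing and $\rho_j$ is strictly increasing. For $1\le j\le n-1$, the function $\rho_j$ is concave.
\end{lemma}

\begin{proof}
Assume inductively that $\rho_{j-1}$ is nondecreasing. Write $g=g_j$, $b=b_j$ and $\Sigma=T_j+T_{j-1}$. By \eqref{eq:integral} and the behavior at infinity, $b\ge N-2$. By \eqref{eq:T}, $(rg)''=2(g\Sigma-b)$. At a point where $rg'=0$ we have $T_j=T_{j-1}+g$, and \eqref{eq:integral} gives
\begin{equation}\label{eq:Xi}
g^2\Sigma^2-b^2=(g^2-1)(2T_{j-1}+g)^2+g^2-(N-2)^2 .
\end{equation}

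Suppose $(x_1,x_2)$ is a maximal interval on which $g'>0$. Then $x_2<\infty$, the function $g$ is regular at $x_1$, and $rg'$ vanishes at both ends. At $x_1$ we have $(rg)''\ge0$. So $g>0$ there and \eqref{eq:Xi} is nonnegative, which forces $g(x_1)>1$. At $x_2$ we have $(rg)''\le0$, so \eqref{eq:Xi} is nonpositive. But $g$ and $T_{j-1}$ are both larger at $x_2$ than at $x_1$, a contradiction. Thus the nonconstant rational function $g_j$ decreases strictly to $1$. By \eqref{eq:rep}, $\rho_j$ increases strictly.

Now let $j\le n-1$ and $\rho=\rho_j$. Since $T_{j+1}\le T_j+g_{j+1}$ and $g_{j+1}\ge1$, equation \eqref{eq:integral} gives $b_{j+1}\le N-2+2g_{j+1}T_j$. By \eqref{eq:T}, this means
\begin{equation}\label{eq:slope}
1+\rho'\le N-2 .
\end{equation}
In \eqref{eq:integral} substitute $T_{j-1}=T_j-b_j'/2$ and $b_j=(\rho'+2j)T_j/\rho-1-\rho'$. The result is
\[
\frac{2r\rho}{r+\rho}\,\rho''=F(r,\rho,\rho'),\qquad
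F(r,y,v)=4y^2-4j^2+v^2+\bigl((N-2)^2-(1+v)^2\bigr)\frac{y^2}{(r+y)^2}.
\]

We use an envelope argument, as in \cite{ALL}. Suppose $\rho$ is not concave. Its least concave majorant on $[0,\infty)$ then equals an affine function $l>\rho$ on some interval $(x_1,x_2)$, with $l=\rho$ at the ends. This interval is bounded because $\rho$ is bounded and strictly increasing. The slope $v=\rho'(x_2)$ of $l$ is positive, and $l(0)\ge0$. Put $\Phi(r)=F(r,l(r),v)$. Tangency gives $\Phi(x_2)\le0$.

At a point $x_0\in(x_1,x_2)$ where $l-\rho$ is largest we have $\rho'=v$ and $\rho''\ge0$. By \eqref{eq:slope}, $F(r,y,v)$ is strictly increasing in $y>0$. Hence $\Phi(x_0)>0$.

If $l(0)=0$, then $\Phi$ is increasing, a contradiction. If $l(0)>0$, then $l/(r+l)$ is positive and convex, so $\Phi$ is convex. It therefore suffices to show $\Phi(x_1)\le0$. For $x_1>0$ this follows from tangency. For $x_1=0$ it holds because $F(0,\rho(0),\cdot)$ is decreasing and vanishes at $\rho'(0)\le v$.
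\end{proof}

\begin{proposition}\label{prop:factor}
The weights
\[
p_0=r^{1-n}\psi,\quad p_j=p_{2n-j}=\rho_j\ \ (1\le j<n),\quad p_n=(\psi\rho_1\cdots\rho_{n-1})^{-2},\quad p_{2n}=r^{n-1}\psi
\]
form a factorization with $e_n=\dots=e_{2n-1}=1$. The weights $p_1,\dots,p_{2n}$ are strictly log-concave.
\end{proposition}

\begin{proof}
Let $D_j=\partial_r+g_j$ and $D_j^*=-\partial_r+g_j$. Then $H=D_1^*D_1$. Differentiating $\rho_j(g_j+g_{j+1})=2j$ gives $D_jD_j^*=D_{j+1}^*D_{j+1}$. Hence $H^n=D_1^*\cdots D_n^*D_n\cdots D_1$. With $\psi_j=\psi\rho_1\cdots\rho_{j-1}$ we have $D_j=\psi_j\partial_r\psi_j^{-1}$ and $D_j^*=-\psi_j^{-1}\partial_r\psi_j$. This is the stated factorization. For $j\ge n$, the function $w_j$ is bounded at infinity by $e^{-r}$ times a polynomial, so $e_j=1$.

Lemma~\ref{lem:concave} gives strict log-concavity of each $\rho_j$. It also covers $p_n$, since $(\log p_n)'=2g_n$. Finally, $r^2g_1'$ starts at $-(n-2)$ and has derivative $r\rho_1'\ge0$. So $(\log p_{2n})''\le-r^{-2}$.
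\end{proof}

\subsection{Comparison of zeros}

We use this factorization from now on. Call $R$ \emph{central} if $w(0)=0$. This includes every $R$ with $k(R)=\infty$. For central $R$, the equality case of Lemma~\ref{lem:count} applies by Lemma~\ref{lem:inner}.

Suppose $R$ is central and $k=k(R)<\infty$. Then $w$ is smooth and $O(r^2)$ at the origin, so $w_0=O(r^{2n-1})$. By Lemma~\ref{lem:darboux}, each of the first $n-2$ steps lowers the order of vanishing by two, and each of the next two lowers it by one. Thus $w_0,\dots,w_n$ vanish at the origin. For small $t$ this gives $\epsilon_j=0$ for $j\le n+1$. Since $\iota=n-1$, all the other $\epsilon_j$ equal $1$. Equality in \eqref{eq:rolle} now shows that
\begin{equation}\label{eq:number}
w_j\text{ has $2k-1$ positive zeros for $j\le n$, and $2k$ for $n<j<2n$.}
\end{equation}
Here and below the interior knots count twice as zeros of $w_0$.

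For any central $R$, list the zeros of $w_j$ in $(a,\infty)$ as $z_{j,1}\ge z_{j,2}\ge\cdots$. Continue a finite list with the value $0$, and put $z_{j,i}=\infty$ for $i\le0$. Then
\[
z_{0,2i-1}=z_{2n-1,2i-1}=r_i\quad\text{for each knot }r_i,\qquad \lim_{i\to\infty}z_{j,i}=a .
\]
The possibly empty intervals $I_{j,i}=(z_{j,i+1},z_{j,i})$ are the \emph{lobes} of level $j$. Put $\delta_j=\mathbf 1_{\{j>n\}}$. Lemma~\ref{lem:count} and the behavior at the origin just found give the following properties.
\begin{enumerate}
\item[(C1)] For $1\le j<2n$, a nonempty lobe $I_{j-1,i}=(b,c)$ has a \emph{peak} $z=z_{j,i+\delta_j}\in[b,c]$. One has $(b,z)\subset I_{j,i+\delta_j}$ and $(z,c)\subset I_{j,i+\delta_j-1}$, and
\[
|w_{j-1}(x)|=\int_b^xp_j|w_j|\quad(b<x<z),\qquad |w_{j-1}(x)|=\int_x^cp_j|w_j|\quad(z<x<c).
\]
\item[(C2)] On the two lobes adjacent to $z=z_{2n-1,2i}$, one has $|w_{2n-1}(x)|=\bigl|\int_z^xp_{2n}\bigr|$.
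\item[(C3)] At an \emph{interior} peak $z\in(b,c)$, the function $w_{j-1}$ is continuous. Either $w_j$ is $C^1$ near $z$ with a simple zero there, or $j=2n-1$ and $z$ has odd index.
\end{enumerate}
We call any system of weights, functions and points with these properties a \emph{chain}.

\begin{lemma}\label{lem:compare}
Take two chains, marked by a hat and a tilde, with $\hat z_{j,i}\le\tilde z_{j,i}$ for all $j,i$. Suppose the quotients $\tilde p_j/\hat p_j$, $1\le j\le2n$, are strictly increasing on an interval that contains all the intersections $\hat I_{l,i}\cap\tilde I_{l,i}$. Then no two corresponding lobes have a common interior peak.
\end{lemma}

\begin{proof}
Let $\hat b\le\tilde b<x<\hat c\le\tilde c$, and let $\hat g,\tilde g$ be positive. If $\tilde g/\hat g$ is strictly increasing on $(\tilde b,x)$, respectively on $(x,\hat c)$, then
\begin{equation}\label{eq:ratio}
\frac{\int_{\tilde b}^x\tilde g}{\int_{\hat b}^x\hat g}<\frac{\tilde g}{\hat g}(x-),
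\qquad\text{respectively}\qquad
\frac{\int_x^{\tilde c}\tilde g}{\int_x^{\hat c}\hat g}>\frac{\tilde g}{\hat g}(x+).
\end{equation}
Each inequality says that its quotient of integrals increases with $x$.

We claim that $|\tilde w_j/\hat w_j|$ is increasing on every intersection $\hat I_{j,i}\cap\tilde I_{j,i}$. For $j=2n-1$ this follows from (C2) and \eqref{eq:ratio}. Assume it for $j$, and consider corresponding lobes of level $j-1$, with peaks $\hat z\le\tilde z$. To the left of $\hat z$ and to the right of $\tilde z$, apply \eqref{eq:ratio} with $g=p_j|w_j|$. Between the peaks, $|\tilde w_{j-1}|$ increases and $|\hat w_{j-1}|$ decreases. This proves the claim for $j-1$.

Suppose now that $z$ is a common interior peak of level $j-1$. Let $c_-$ and $c_+$ be the left and right limits at $z$ of $\tilde p_j|\tilde w_j|/(\hat p_j|\hat w_j|)$. By (C1) and \eqref{eq:ratio},
\[
c_+<\bigl|\tilde w_{j-1}(z)/\hat w_{j-1}(z)\bigr|<c_- .
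\]
At a common simple zero, however, $c_-=c_+$. In the remaining case of (C3), we have $j=2n-1$. Then (C2) and \eqref{eq:ratio} show that $|\tilde w_j/\hat w_j|$ has left limit below $(\tilde p_{2n}/\hat p_{2n})(z)$ and right limit above it, so $c_-<c_+$. Both cases are contradictory.
\end{proof}

\subsection{Thresholds}

\begin{proposition}\label{prop:monotone}
Let $R<R'$ be central. If $k(R)<\infty$, then $k(R')>k(R)$. If $k(R)=\infty$, then $a(R')-a(R)>R'-R$, and $r_i(R')\ge r_i(R)$ for all $i$.
\end{proposition}

\begin{proof}
Let $z_{j,i}$ and $z'_{j,i}$ be the two arrays, and put
\[
\varepsilon=\sup\{z'_{j,i}-z_{j,i}:0\le j<2n,\ i\ge1\}\ge R'-R>0 .
\]
Take the chain of $R'$ as the hat chain. Take the chain of $R$, translated to the right by $\varepsilon$, as the tilde chain. Their zeros are ordered, and $p_j(r-\varepsilon)/p_j(r)$ is strictly increasing by Proposition~\ref{prop:factor}.

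We claim that the supremum is not attained at an index with $z_{j,i}>0$. At such an index both points are true zeros. If $j=0$, or if $j=1$ and $i$ is even, they are knots with the same number, so the supremum is also attained at level $2n-1$. Every other zero is an interior peak of the preceding level. Lemma~\ref{lem:compare} therefore proves the claim.

If $k(R')\le k(R)<\infty$, then by \eqref{eq:number} we have $z'_{j,i}=0$ whenever $z_{j,i}=0$. The supremum is then attained at one of the finitely many positive $z_{j,i}$, contrary to the claim.

If $k(R)=\infty$, all $z_{j,i}$ are positive, so the supremum is not attained. It therefore equals the limit $a(R')-a(R)$, and it strictly exceeds $z'_{0,1}-z_{0,1}=R'-R$. Finally, the differences $z_{j,i}-z'_{j,i}$ have a negative limit. If one of them were positive, their supremum would be positive and attained. The same comparison with $R$ and $R'$ exchanged excludes this.
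\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:birth}, the set where $k=\infty$ is closed and contains no small radii. By Propositions~\ref{prop:support} and~\ref{prop:width}, it contains every $R>CN^2$. Let $R_N^*$ be its least element. Then $a=0$ below $R_N^*$, and $a(R_N^*)=0$ by continuity.

We show that $k=\infty$ above $R_N^*$. Otherwise the set where $k<\infty$ has a component $(R',R'')$ with $k(R')=\infty$. By Proposition~\ref{prop:monotone}, a central radius in this component would have $a>0$, so there is none. By Lemma~\ref{lem:birth}, $k$ is constant on it. Lower semicontinuity then gives $k(R')<\infty$, a contradiction. Parts (ii) and (iii) now follow from Propositions~\ref{prop:support}, \ref{prop:width} and~\ref{prop:monotone}.

On $(0,R_N^*)$ the function $k$ is locally bounded, and it is strictly increasing along the central radii. It is locally constant at all other radii, and it tends to infinity at $R_N^*$ by semicontinuity. Hence the central radii in this interval form a sequence $R_{N,1}<R_{N,2}<\cdots$ with limit $R_N^*$. We have $k=1$ on $(0,R_{N,1}]$. If $\ell$ is the value of $k$ on $(R_{N,i},R_{N,i+1})$, then Proposition~\ref{prop:monotone} and Lemma~\ref{lem:birth} give
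\[
k(R_{N,i})<k(R_{N,i+1})\le\ell\le k(R_{N,i})+1 .
\]
Part (i) follows by induction.
\end{proof}

\subsection{Large dimensions}

\begin{proof}[End of the proof of Theorem~\ref{thm:scale}]
Only the lower bound remains. We first construct a periodic chain. For $0\le\beta\le4/n$ let
\[
P(r)=\sum_{m\in\mathbb Z}\bigl(1-(\beta+im)^2\bigr)^{-n}e^{imr}.
\]
Its mean $\bar P$ tends to one as $n\to\infty$. Also $2^{n-1}(P-\bar P)-\cos(r+n\beta)\to0$ in $C^2$, uniformly in $\beta$. For large $n$ we can therefore choose $\beta=(\pi+o(1))/n$ so that $P$ takes its minimum $P(0)>0$ exactly on $2\pi\mathbb Z$. Then $W=e^{\beta r}(P-P(0))\ge0$ satisfies
\[
(1-\partial_r^2)^nW=e^{\beta r}\Bigl(2\pi\sum_{i\in\mathbb Z}\delta_{x_i}-P(0)\Bigr),\qquad x_i=-2\pi i .
\]
Factor this operator with $\hat p_0=e^{-r}$, $\hat p_n=e^{2r}$ and $\hat p_j=1$ for the other $j<2n$. Off the knots $x_i$ we have $|W_{2n-1}'|=\hat p_{2n}$, where $\hat p_{2n}=P(0)e^{(\beta-1)r}$.

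Each $W_j$ has a periodic zero set. The function $W_1$ has at least two zeros per period, and $W_{2n-1}$ has at most two, counting the knot. By Rolle's theorem all levels have exactly two, and they interlace as in Lemma~\ref{lem:count}. Put $\hat z_{0,2i-2}=\hat z_{0,2i-1}=x_i$, and number the higher levels by the rule in (C1).

The proof of Lemma~\ref{lem:inner} applies to $W$ on $(-\infty,t')$, with $A=1-\partial_r^2$ and $\omega=P(0)e^{\beta r}$. The constraint on $B_\eta$ is replaced by one on $(-\infty,-1/\eta)$, and the cutoff step is immediate because $W\in H^n(-\infty,t')$. Hence $n-1-\iota(t)$ is even and nonnegative.

Take $t$ just below $x_i$, so that $t\in\hat I_{0,2i-1}$ and $\epsilon_{2n}(t)=0$. From level $j-1$ to level $j$, the index of the lobe containing $t$ changes by $\delta_j-\epsilon_j(t)$. Thus $x_i=\hat z_{2n-1,l}$ with $l=2i-1+(n-1-\iota(t))$. So the knots have odd indices, $W$ defines a chain, and
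\begin{equation}\label{eq:phase}
\hat z_{2n-1,2i-1}\ge\hat z_{0,2i-1}.
\end{equation}

Fix $0<\eta<1$, put $X=(1-\eta)n^2/\pi$, and suppose that $R_N^*+\pi n<X$. Take the chain of $R_N^*$ as the tilde chain. Its zeros are positive, while $\hat z_{j,i}\to-\infty$ as $i\to\infty$. So we can translate the periodic chain until $\hat z_{j,i}\le z_{j,i}$ for all indices, with equality for at least one. Translation changes its weights only by constant factors. If the equality occurs at a zero of $W$, then by \eqref{eq:phase} it also occurs at level $2n-1$. In every case two corresponding lobes have a common interior peak.

All intersections of corresponding lobes lie in $(0,X)$, since $\hat z_{j,0}\le\hat z_{0,1-n}\le R_N^*+\pi n$. For $j<2n$ the quotient $p_j/\hat p_j$ is strictly increasing, because the $\rho_l$ increase and $g_n>1$. The logarithmic derivative of $p_{2n}/\hat p_{2n}$ is decreasing. The Riccati equation and $g_1'\le0$ give $g_1(X)\le1+n^2/(2X^2)$, so its value at $X$ is
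\[
\frac{n-1}X+1-g_1(X)-\beta=\frac\pi n\Bigl(\frac1{1-\eta}-1+o(1)\Bigr).
\]
For large $n$ this is positive, which contradicts Lemma~\ref{lem:compare}. Therefore $R_N^*\ge(1-\eta)n^2/\pi-\pi n$ for large $n$. Since $n=(N+1)/2$ and $\eta$ is arbitrary, the bound follows.
\end{proof}

\section{Discussion}\label{sec:disc}

Is the transition also sharp in even dimensions? Sections~\ref{sec:support} and~\ref{sec:width} apply there. They show that, while the number of spheres is finite, it changes by one at a time and only at central radii. They also give a solid central ball for all $R>CN^2$. They do not exclude that a sphere disappears as $R$ grows, or that finite supports recur below $CN^2$.

The obstruction is property (C2). For even $N$ the last weight is multiplied by $\omega=1+\Lambda*\nu$. This factor depends on the unknown measure and blows up at the knots, so translation no longer orders the weights. Our lower bound of order $N^2$ is restricted to odd dimensions for the same reason. We also leave open whether $R_N^*/N^2$ converges.

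\begin{thebibliography}{99}
\bibitem{ALL} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997), 265--288.
\bibitem{BN} H.~Berestycki and L.~Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem{Ber} F.~Bernis, Compactness of the support for some nonlinear elliptic problems of arbitrary order in dimension $N$, \emph{Comm. Partial Differential Equations} 9 (1984), 271--312.
\bibitem{Daj} A.~Dajani, Maximum diversity and support transitions on disks and three-dimensional balls, arXiv:2610.38031 (2026).
\bibitem{KM} S.~Karlin and C.~Micchelli, The fundamental theorem of algebra for monosplines satisfying boundary conditions, \emph{Israel J. Math.} 11 (1972), 405--451.
\bibitem{LR} T.~Leinster and E.~Roff, The maximum entropy of a metric space, \emph{Q. J. Math.} 72 (2021), 1271--1309.
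\bibitem{Mec} M.~W.~Meckes, Magnitude, diversity, capacities, and dimensions of metric spaces, \emph{Potential Anal.} 42 (2015), 549--572.
\bibitem{Mel} A.~A.~Melkman, The Budan--Fourier theorem for splines, \emph{Israel J. Math.} 19 (1974), 256--263.
\bibitem{Oka} K.~Okamoto, Studies on the Painlev\'e equations IV. Third Painlev\'e equation $P_{\mathrm{III}}$, \emph{Funkcial. Ekvac.} 30 (1987), 305--332.
\bibitem{Rob} H.~Robbins, Junction phenomena for optimal control with state-variable inequality constraints of third order, \emph{J. Optim. Theory Appl.} 31 (1980), 85--99.
\bibitem{Uga} T.~Ugaheri, On the general potential and capacity, \emph{Japan. J. Math.} 20 (1950), 37--43.
\end{thebibliography}

\end{document}
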